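\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}

\title{Factorial commutant embeddings via tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldbring used model theory to produce a locally universal McDuff II$_1$ factor $M$ such that each property (T) factor embeds into $M^\U$ with factorial relative commutant. We give a short elementary proof, in which $M$ is a tensor product of countably many factors whose generators approximate all possible moments and spectral gaps. The construction also covers all full factors, and it can be carried out within the class of $\R^\U$-embeddable factors.
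\end{abstract}

\maketitle

\section{Introduction}

Throughout, II$_1$ factors other than ultraproducts have separable predual, $\tau$ is the trace, and $\otimes$ is the tracial von Neumann algebra tensor product. We write $\R$ for the hyperfinite II$_1$ factor and fix any nonprincipal ultrafilter $\U$ on $\mathbb N$. A factor is \textbf{embeddable} if $\R^\U$ contains a copy of it. A II$_1$ factor $M$ is \textbf{locally universal} if $M^\U$ contains a copy of every II$_1$ factor, \textbf{McDuff} if $M\cong M\otimes\R$, and \textbf{full} if $M'\cap M^\U=\mathbb C$.

The background to this note is a problem posed by Popa.

\begin{question}
Can every embeddable factor be placed inside $\R^\U$ so that its relative commutant is a factor?
\end{question}

This can be done for $\R$ \cite{DL}, for $L(\operatorname{SL}_3(\mathbb Z))$ \cite[Section 1.7]{Popa}, and for all factors elementarily equivalent to $\R$ \cite{AGK}. By Brown \cite{Brown}, such embeddings are the extreme points of the space of embeddings modulo unitary equivalence, and by Atkinson \cite{Atk} the same holds for ultrapowers of any McDuff factor. Goldbring \cite{Gold} showed that all property (T) factors can be accommodated at once if $\R$ is exchanged for a suitable factor:

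\begin{theorem}
There exists a locally universal McDuff II$_1$ factor $M$ with the following property: each II$_1$ factor $N$ with property (T) has an embedding $\pi:N\hookrightarrow M^\U$ for which $\pi(N)'\cap M^\U$ is a factor.
\end{theorem}

His proof, also discussed in the survey \cite{GH}, takes $M$ to be infinitely generic in the sense of model-theoretic forcing \cite{FGHS}. It relies on a bicommutant theorem for existentially closed factors, proved in \cite{Gap} by means of amalgamated free products, and on the elementary equivalence of all infinitely generic factors. The Continuum Hypothesis (CH) is then used to identify their ultrapowers. Chifan, Drimbe, and Ioana \cite{CDI} later extended the result to full $N$, as an application of their theorem that every II$_1$ factor is contained in one with property (T).

In Section 2 we prove the theorem directly from the definition of property (T), with no model theory, free products, or CH. We take $M$ to be an infinite tensor product and approximate the generators of $N$ by generators of individual tensor factors, \emph{keeping the spectral gap bounded below}. The relative commutant is then the ultraproduct of the complementary tensor factors. Local universality comes out of the same argument.

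The ingredients are familiar. Farah, Hart, and Sherman \cite[Example 6.4(2)]{FHS} combined tensor products with model theory to obtain the first locally universal factors. Spectral gap for full factors goes back to Connes \cite{Connes}, and its persistence under tensor products is standard (see \cite[Section 5]{Gap}). Uniform spectral gap has been used to control commutants in ultraproducts in, for example, \cite[Section 1.7]{Popa} and \cite[Section 4]{GJKP}. Our contribution is the observation that a single countable family can approximate moments and gaps simultaneously, and that this suffices.

The last two sections are complements and play no part in the proof of the theorem. Section 3 gives the analogue for embeddable factors, which was obtained only conditionally in \cite{Gold}. Section 4 shortens the proof that infinitely generic factors can also serve as $M$.

\section{The main theorem}

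We use two standard facts: tensor products and ultraproducts of II$_1$ factors are II$_1$ factors, and a correspondence between generators of tracial von Neumann algebras that preserves all $*$-moments extends to a trace-preserving isomorphism.

\begin{defn}[Connes--Jones \cite{CJ}]\label{T}
A II$_1$ factor $N$ has \textbf{property (T)} if there are a finite set $F\subseteq N$ and $\delta>0$ such that every Hilbert $N$-bimodule containing a unit vector $\xi$ with $\max_{a\in F}\|a\xi-\xi a\|<\delta$ contains a nonzero $N$-central vector.
\end{defn}

\begin{defn}
A \textbf{marking} of a II$_1$ factor $N$ is a sequence $x=(x_i)_{i\geq1}$ of contractions generating $N$. Its \textbf{gap} $\gamma(x)$ is the largest number $\gamma\geq0$ such that
\begin{equation}\label{gap}
\gamma\,\|y-\tau(y)1\|_2^2\leq\sum_{i\geq1}2^{-i}\|[x_i,y]\|_2^2\qquad\text{for all }y\in N.
\end{equation}
\end{defn}

By separability, every II$_1$ factor has a marking, and we may prescribe finitely many of its terms.

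\begin{lemma}\label{positive}
A property (T) factor $N$ has a marking with positive gap.
\end{lemma}

\begin{proof}
Rescale $F$ and $\delta$ in Definition \ref{T} so that $F$ consists of contractions, and choose a marking $x$ with $F=\{x_1,\dots,x_m\}$. Since $N$ is a factor, the bimodule $L^2(N)\ominus\mathbb C1$ has no nonzero central vector. Hence $\max_{i\leq m}\|[x_i,y]\|_2\geq\delta\|y-\tau(y)1\|_2$ for all $y\in N$, and so $\gamma(x)\geq2^{-m}\delta^2$.
\end{proof}

\begin{lemma}\label{tensor}
Let $Q$ and $P$ be II$_1$ factors, let $x$ be a marking of $Q$, and let $E_P=\tau\otimes\operatorname{id}$ be the conditional expectation of $Q\otimes P$ onto $P$. Then
\[
\gamma(x)\,\|y-E_P(y)\|_2^2\leq\sum_{i\geq1}2^{-i}\|[x_i,y]\|_2^2\qquad\text{for all }y\in Q\otimes P.
\]
\end{lemma}

\begin{proof}
Both sides are $\|\cdot\|_2$-continuous, so we may take $y$ to be a finite sum $\sum_j y_j\otimes p_j$ with the $p_j$ orthonormal in $L^2(P)$. Then
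\[
\|y-E_P(y)\|_2^2=\sum_j\|y_j-\tau(y_j)1\|_2^2,\qquad \|[x_i,y]\|_2^2=\sum_j\|[x_i,y_j]\|_2^2.
\]
Apply \eqref{gap} to each $y_j$ and add.
\end{proof}

We can now construct $M$. Let $W$ be the countable set of $*$-monomials in variables $X_1,X_2,\dots$, and define the \textbf{profile} of a marking $x$ to be the point
\[
\bigl(\gamma(x),\ (\tau(w(x)))_{w\in W}\bigr)\in\mathbb R\times\mathbb C^W.
\]
In the product topology this space is separable and metrizable, so all of its subsets are separable. We may therefore choose II$_1$ factors $Q_k$ with markings $x^k$, for $k\in\mathbb N$, whose profiles are dense in the set of profiles of all markings of all II$_1$ factors. Put
\[
M:=\R\otimes\bigotimes_{k\in\mathbb N}Q_k.
\]
This is a II$_1$ factor with separable predual, and it is McDuff because $\R\cong\R\otimes\R$. For each $k$ we have $M=Q_k\otimes P_k$, where the II$_1$ factor $P_k$ is the tensor product of all the other terms.

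Together with Lemma \ref{positive}, the next result proves the theorem of the introduction.

\begin{thm}\label{main}
Every II$_1$ factor $N$ has an embedding $\pi:N\hookrightarrow M^\U$. If $N$ has a marking with positive gap, then $\pi$ can be chosen so that $\pi(N)'\cap M^\U$ is a II$_1$ factor.
\end{thm}

\begin{proof}
Let $x$ be a marking of $N$. Choose indices $k_1,k_2,\dots$, with repetitions allowed, such that the profile of $x^{k_n}$ converges to that of $x$. Since the $*$-moments converge, the formula
\[
\pi(x_i):=(x_i^{k_n})_{n\to\U}
\]
defines an embedding $\pi:N\hookrightarrow M^\U$.

Now assume that $\gamma(x)>0$. We claim that
\[
\pi(N)'\cap M^\U=\prod_{n\to\U}P_{k_n}.
\]
This will finish the proof, as the right side is a II$_1$ factor. The inclusion $\supseteq$ holds because $P_k$ commutes with $Q_k$. For the other inclusion, let $y=(y_n)_{n\to\U}$ commute with $\pi(N)$, where $\|y_n\|\leq1$ for all $n$. Lemma \ref{tensor} gives
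\[
\gamma(x^{k_n})\,\|y_n-E_{P_{k_n}}(y_n)\|_2^2\leq\sum_{i\geq1}2^{-i}\|[x_i^{k_n},y_n]\|_2^2.
\]
The $i$th summand is at most $4\cdot2^{-i}$ and tends to $0$ along $\U$, so the sum tends to $0$ along $\U$. Since $\gamma(x^{k_n})\to\gamma(x)>0$, it follows that $y=(E_{P_{k_n}}(y_n))_{n\to\U}$, which lies in $\prod_{n\to\U}P_{k_n}$.
\end{proof}

\begin{rmk}\label{full}
A factor with a marking of positive gap is full, by \eqref{gap}. Conversely, Connes \cite[Theorem 2.1]{Connes} proved that a full II$_1$ factor $N$ contains unitaries $u_1,\dots,u_m$ such that, for some $C>0$,
\[
\|y-\tau(y)1\|_2^2\leq C\sum_{i\leq m}\|[u_i,y]\|_2^2\qquad\text{for all }y\in N.
\]
Any marking that begins with these unitaries has positive gap. Thus the second assertion of Theorem \ref{main} applies to every full factor.
\end{rmk}

\section{The case of embeddable factors}

Goldbring asked whether $M$ can be chosen embeddable when only embeddable property (T) factors $N$ are considered. In \cite[Section 3]{Gold} he derived this from a conjectural bicommutant theorem, which would hold if amalgamated free products over property (T) factors preserved embeddability. Our construction uses only tensor products, so it gives an unconditional answer.

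\begin{thm}
There is an embeddable McDuff II$_1$ factor $M_0$ such that every full embeddable factor, and in particular every embeddable property (T) factor, embeds into $M_0^\U$ with factorial relative commutant.
\end{thm}

\begin{proof}
Choose embeddable factors $Q_k$ with markings whose profiles are dense among the profiles of markings of embeddable factors, and put $M_0:=\R\otimes\bigotimes_kQ_k$. Embeddability says that the $*$-moments of finite tuples of contractions can be approximated by those of contractions in $\R$. This passes to finite tensor products, since $\R\otimes\R\cong\R$, and to closures of increasing unions. Hence $M_0$ is embeddable. For embeddable $N$, the proof of Theorem \ref{main} applies unchanged, and Remark \ref{full} supplies the required marking when $N$ is full.
\end{proof}

This does not answer Popa's question for these factors, as we do not show that $M_0^\U\cong\R^\U$.

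\section{The case of infinitely generic factors}

The proof in \cite{Gold} shows that the conclusion of the main theorem holds for every infinitely generic $M$, and \cite{CDI} shows the same for full $N$. For completeness we prove both statements, without using the bicommutant theorem or the embedding theorem of \cite{CDI}. We need only the following general properties of infinitely generic factors; see \cite[Section 5]{FGHS} or the summary in \cite[Section 2.1]{GJKP}.

\begin{fact}\label{generic}\leavevmode
\begin{enumerate}
\item Every II$_1$ factor is contained in an infinitely generic one.
\item Every infinitely generic factor $G$ is \textbf{existentially closed}: for each separable tracial von Neumann algebra $Q\supseteq G$, the diagonal embedding $G\hookrightarrow G^\U$ extends to an embedding $Q\hookrightarrow G^\U$.
\item Any two infinitely generic factors are elementarily equivalent, so under CH their ultrapowers are isomorphic.
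\end{enumerate}
\end{fact}

The free product in the next proof is the one used by Goldbring in \cite{Gap}. We apply it separately in each coordinate of the ultrapower, which makes his spectral gap hypothesis on the inclusion unnecessary.

\begin{lemma}\label{ec}
If $N$ is a full subfactor of an existentially closed factor $G$, then $N'\cap G^\U$ is a factor.
\end{lemma}

\begin{proof}
In $Q:=G*_N(N\otimes L(\mathbb Z))$, the canonical generator $v$ of $L(\mathbb Z)$ commutes with $N$ and satisfies $E_N(v)=0$. For $y\in G$, put $y^\circ:=y-E_N(y)$. Freeness over $N$ makes $vy^\circ$ and $y^\circ v$ orthogonal, so $\|[v,y]\|_2=\sqrt2\,\|y^\circ\|_2$.

Fix a marking $x$ of $N$, and let $z=(z_n)_{n\to\U}$ be in the center of $N'\cap G^\U$. Embed $Q$ into $G^\U$ over $G$ and represent $v$ by a sequence of unitaries. For each $n$, a suitable term of this sequence is a unitary $u_n\in G$ with
\[
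\max_{i\leq n}\|[u_n,x_i]\|_2<\frac1n,\qquad\|[u_n,z_n]\|_2>\|z_n-E_N(z_n)\|_2-\frac1n.
\]
By the first inequality, the unitary $(u_n)_{n\to\U}$ lies in $N'\cap G^\U$, so it commutes with $z$. The second inequality then gives $z\in N^\U$. Thus $z\in N'\cap N^\U=\mathbb C$.
\end{proof}

\begin{thm}[\cite{Gold,CDI}]
Assume CH, as in \cite{Gold}, and let $G$ be infinitely generic. Then every full factor $N$, and in particular every property (T) factor, embeds into $G^\U$ with factorial relative commutant.
\end{thm}

\begin{proof}
By Fact \ref{generic}, $N$ is contained in an existentially closed factor $G_1$ with $G_1^\U\cong G^\U$. Apply Lemma \ref{ec} to $N\subseteq G_1$.
\end{proof}

\end{document}
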